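\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\T{\mathsf{T}}
\newcommand\gl{\mathfrak{gl}}
\newcommand\smat[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\DeclareMathOperator\adj{adj}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\diag{diag}

\title{Conformal rigidity of submanifolds in the\\ Lagrangian Grassmannian and second order PDE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Lagrangian Grassmannian $LG(n,2n)$ carries an invariant conformal class of forms of degree $n$. For $n=2$, D.~The proved equivalence and Bonnet theorems for hyperbolic surfaces in terms of extrinsic invariants. For $n\geq3$ we show that the induced conformal class is by itself a complete $CSp(2n,\R)$-invariant, both for every submanifold of codimension at most $n-2$ and for generic submanifolds of dimension at least $3$. In codimension at most $n-3$, a single first order condition characterizes the classes which occur. All three bounds are optimal. In particular, this solves the equivalence problem for all hypersurfaces, i.e.\ for the fibres of all scalar second order PDE in $n\geq3$ variables, with no hypothesis on the symbol. For $n\geq4$ we also determine how rigidity fails in codimension $n-1$.
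\end{abstract}

\tableofcontents

\section{Introduction}

Our goals are: (i) to decide when two submanifolds of the real Lagrangian Grassmannian $LG=LG(n,2n)$ are congruent under $G=CSp(2n,\R)$, and (ii) to decide when a submanifold with prescribed invariants exists. The fibres of $J^2(\R^n,\R)\to J^1(\R^n,\R)$ are copies of $LG$, and a system of $c$ second order PDE for one unknown cuts out a submanifold of codimension $c$ in each of them. The $G$-invariants of these submanifolds are contact invariants of the system \cite[\S2.3]{The}. Both problems were solved in \cite[\S\S4--6]{The} for hyperbolic surfaces in $LG(2,4)$, and the extension to all $n$ was posed in \cite[\S7]{The}.

Throughout, $n\geq3$, $S$ is the space of real symmetric $n\times n$ matrices, and $N=\dim S=\frac12n(n+1)$. By a chart on $LG$ we mean a $G$-translate of the one which sends $U\in S$ to its graph. An element $\Phi=\smat{A&B\\C&D}\in G$ with multiplier $\rho$ acts by
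\begin{equation}\label{action}
\tilde U=(C+DU)(A+BU)^{-1},\qquad d\tilde U=\rho\,(A+BU)^{-\T}\,dU\,(A+BU)^{-1}.
\end{equation}
Hence the symmetric differential form $\det dU$ is well defined up to a nowhere zero factor. Its class $[\det dU]$ is the \emph{conformal structure} of $LG$. Let $M$ be a connected manifold of dimension $m\leq N$, and put $c=N-m$. All maps on $M$ are smooth.

\begin{defn}
Two maps $f,\tilde f:M\to LG$ are \emph{conformal} if, in charts, $\det d\tilde U=\lambda\det dU$ for a nowhere zero function $\lambda$. An immersion $f$ is \emph{rigid} if every map conformal to it equals $\Phi\circ f$ for some $\Phi\in G$. It is \emph{flexible at} $y\in M$ if the germ of $f$ at $y$ is conformal to a germ which is not congruent to it.
\end{defn}

Thus a rigid submanifold is congruent to another submanifold iff their induced conformal structures are isomorphic. Hyperbolic surfaces in $LG(2,4)$ are all locally conformal to each other, which is why the invariants of \cite{The} are extrinsic. Our main theorem shows that the opposite behaviour is the rule.

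\begin{thm}[Equivalence]\label{main}\mbox{}
\begin{enumerate}
\item[(a)] Every immersion $f:M\to LG$ of codimension $c\leq n-2$ is rigid.
\item[(b)] For every $m\geq3$ there is an open dense set of jets of order $3N$, invariant under $G$ and under reparametrization, such that every immersion of an $m$-manifold whose jets lie in this set is rigid.
\item[(c)] Both bounds are optimal. There are non-rigid immersions in every codimension $c$ with $n-1\leq c<N$. A curve or surface is flexible at every point where $\det dU$ is nonzero and, in the case of a surface, has no repeated factor.
\end{enumerate}
\end{thm}

For the existence problem we describe a conformal structure as $[\det\alpha]$, where $\alpha$ is an $S$-valued $1$-form on $M$ which is injective on each tangent space. We call such an $\alpha$ an \emph{$S$-coframe}. Its \emph{symbols} at $y$ are the complex symmetric matrices $q$ with $\tr(q\alpha_y)=0$. For $\alpha=dU$ they are the linear combinations of the principal symbols of the corresponding PDE system. We call $\alpha$ \emph{realizable} if near each point $[\det\alpha]$ is induced by an immersion into $LG$.

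\begin{thm}[Bonnet theorem]\label{bonnet}
Let $\alpha$ be an $S$-coframe. Suppose that $c\leq n-3$, or that $c=n-2$ and at each point some symbol has rank at least $3$. Then $\alpha$ is realizable iff at each point the linear algebraic equation
\begin{equation}\label{torsion}
d\alpha+\beta\wedge\alpha-\alpha\wedge\beta^\T=0
\end{equation}
has a solution $\beta\in T_y^*M\otimes\gl(n,\R)$. For every $n$, there is an $S$-coframe with $c=n-2$ for which \eqref{torsion} is solvable, but which is not realizable.
\end{thm}

This covers all hypersurfaces when $n\geq4$, and those with non-degenerate symbol when $n=3$. Finally, we describe the first codimension in which rigidity can fail. For a regular curve $\ell(t)$ in $\R\PP^{2n-1}$, let $M_\ell=\{(t,L):L\in LG,\ \ell(t)\subset L\}$. An immersion is \emph{ruled} if it is locally the projection $(t,L)\mapsto L$ of some $M_\ell$. These are the analogues of the surfaces ruled by null geodesics in \cite[\S5]{The}.

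\begin{thm}[Critical codimension]\label{critical}
Let $n\geq4$ and let $f$ be an immersion of codimension $n-1$.
\begin{enumerate}
\item[(a)] If at each point some symbol has rank at least $3$, then $f$ is rigid.
\item[(b)] If all symbols have rank at most $2$, then $f$ is flexible on a dense open set. For $n\geq5$ it is ruled.
\end{enumerate}
\end{thm}

Let us discuss earlier work. For $c=0$, Theorems \ref{main}(a) and \ref{bonnet} are the Liouville and flatness theorems for almost Lagrangian structures; see \cite{Ochiai}, and \cite[Theorem 2]{FHK} for the former when $n=3$. The classical prototype in positive codimension is Cartan's theorem on hypersurfaces of the conformal sphere \cite{Cartan}, which needs a hypothesis on the second fundamental form. Ferapontov, Hadjikos and Khusnutdinova \cite{FHK} found the $GL(2)$-structure on non-degenerate hypersurfaces of $LG(3,6)$, and Smith \cite{Smith1} proved that all $2,3$-integrable $GL(2)$-structures arise in this way. The closest work is \cite{Smith2}, where Smith derives structure equations for hypersurfaces with non-degenerate symbol for general $n$. His two kernel computations are the case $j=1$ of our Lemma \ref{exact} for a non-degenerate hyperplane, so we do not regard rigidity of such hypersurfaces as new. We know of no earlier rigidity theorem for degenerate symbols, for higher codimension, or for generic submanifolds of small dimension. On the algebraic side, de Seguins Pazzis proved the analogue of Proposition \ref{preserver} for subspaces of codimension at most $n-2$ in the full matrix algebra \cite{dSP1}. He also met the same threshold for range-compatible maps on symmetric matrices \cite{dSP2}, which are related to Lemma \ref{irred}(iii). The number of symmetric presentations of a general determinantal hypersurface is studied in \cite{BR}.

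Section \ref{sec:prelim} gives a criterion for congruence. In Section \ref{sec:small} we verify it in small codimension by pointwise algebra, and we prove the Bonnet theorem. Pointwise algebra is not enough for threefolds, since a smooth plane curve of degree $n\geq3$ has several complex symmetric determinantal presentations. In Section \ref{sec:generic} we show instead that a non-trivial conformal partner forces a threefold to satisfy a differential equation. Section \ref{sec:flex} treats the non-rigid cases.

\section{Conformal geometry of $LG(n,2n)$}\label{sec:prelim}

Put $V=\C^n$, $S_\C=S\otimes\C$ and $\xi\cdot\eta=\frac12(\xi\eta^\T+\eta\xi^\T)$ for $\xi,\eta\in V$. We identify $S_\C$ with its dual by the trace form. Given an $S$-coframe $\alpha$, we identify $T_yM\otimes\C$ with its image $T=T_y\subset S_\C$, so that $T^\perp$ is the space of symbols. If $X\in S_\C$ has corank one, then its adjugate is $\adj X=\xi\xi^\T$, where $\xi$ spans $\ker X$. In higher corank, $\adj X=0$.

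\subsection{Subspaces with irreducible determinant}

\begin{lem}\label{irred}
Let $T\subset S_\C$ be a subspace such that $p=\det|_T$ is irreducible.
\begin{enumerate}
\item[(i)] If matrices $a,b$ satisfy $aX=Xb$ for all $X\in T$, then $a=b$ is scalar.
\item[(ii)] If $\chi:T\to S_\C$ is linear and $X\chi(Y)=Y\chi(X)$ for all $X,Y\in T$, then $\chi=0$.
\item[(iii)] Let $\psi:T\to\gl(n,\C)$ be linear and satisfy
\begin{align}
\psi(X)Y+Y\psi(X)^\T&=\psi(Y)X+X\psi(Y)^\T&&(X,Y\in T),\label{cocycle}\\
\adj(X)\,\psi(X)&=0&&(X\in T,\ p(X)=0).\label{range}
\end{align}
Then $\psi(X)=XB$ for a unique $B\in S_\C$.
\end{enumerate}
\end{lem}

\begin{proof}
After a change of basis $X\mapsto gXg^\T$ we may assume $I\in T$.

(i) Taking $X=I$ gives $a=b$. The eigenspaces of $a$ are invariant under $T$, and a proper one would factor $p$.

(ii) The matrix $\chi(Y)=Y\chi(I)$ is symmetric, so $\chi(I)$ commutes with $T$ and is a scalar $s$. Then $s[X,Y]=0$ on $T$. If $T$ were commutative, (i) would give $T=\C I$ and $p$ would be reducible. Hence $s=0$.

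(iii) The entries of $\adj(X)\psi(X)$ have degree $n$ and vanish where $p$ does. So this matrix is $p(X)B$ with $B$ constant, and $\psi(X)=XB$. Putting $X=I$ in \eqref{cocycle} shows that $B-B^\T$ commutes with $T$. It is scalar and skew, hence zero.
\end{proof}

\begin{lem}\label{lift}
Let $\alpha$ be an $S$-coframe whose determinant is irreducible over $\C$ at each point. Let $\tilde\alpha$ be an $S$-valued $1$-form such that at each point $\tilde\alpha=g_0\alpha g_0^\T$ for some $g_0\in GL(n,\C)$. Then locally $\tilde\alpha=\pm g\alpha g^\T$, where $g$ is smooth, real, and pointwise a multiple of $g_0$.
\end{lem}

\begin{proof}
By Lemma \ref{irred}(i), the solutions $(a,b)$ of $a\alpha=\tilde\alpha b$ at a point are the multiples of $(g_0,g_0^{-\T})$. This linear system is real, smooth and of constant rank, so locally it has a smooth real nonzero solution. Then $a^\T b=\rho I$ with $\rho$ real and nonzero, and $\tilde\alpha=\rho^{-1}a\alpha a^\T$. Take $g=|\rho|^{-1/2}a$.
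\end{proof}

\subsection{A criterion for congruence}

\begin{prop}\label{criterion}
Let $f:M\to LG$ be an immersion such that $\det dU$ is irreducible over $\C$ at each point. Suppose that $\tilde f:M\to LG$ locally satisfies $d\tilde U=\pm g\,dU\,g^\T$, where $g$ is a smooth map to $GL(n,\R)$. Then $\psi=g^{-1}dg$ satisfies \eqref{cocycle}. If it also satisfies \eqref{range} at each point, then $\tilde f=\Phi\circ f$ for some $\Phi\in G$, unique up to a scalar.
\end{prop}

\begin{proof}
We work near a point $y_0$. Using affine elements of $G$, which leave $\psi$ unchanged, we arrange that the sign is $+$, that $U(y_0)=\tilde U(y_0)=0$, and that $g(y_0)=I$. Exterior differentiation gives $\psi\wedge dU-dU\wedge\psi^\T=0$, which is \eqref{cocycle}.

Assume \eqref{range}. By Lemma \ref{irred}(iii), $\psi=dU\,B$ with $B$ symmetric. Being the unique solution of this linear system, $B$ is real and smooth. The identity $d\psi+\psi\wedge\psi=0$ becomes $dU\wedge(dB-B\,dU\,B)=0$, so $dB=B\,dU\,B$ by Lemma \ref{irred}(ii). For $K=g^{-\T}$ we obtain $dK=-KB\,dU$ and $d(KB)=0$. Hence $K=I-B_0U$, where $B_0=B(y_0)$. By \eqref{action}, $\tilde U$ and $U(I-B_0U)^{-1}$ have the same differential, so they agree near $y_0$.

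If $\Phi\in G$ fixes $f$ pointwise near $y_0$, then its blocks satisfy $C=0$ and
\begin{equation}\label{stab}
DU=UA+UBU.
\end{equation}
The first order terms and Lemma \ref{irred}(i) show that $A=D$ is scalar. Then $XBX=0$ on $T_{y_0}$, so $B=0$. The local congruences are therefore unique up to scalars, and they agree since $M$ is connected.
\end{proof}

\subsection{The Maurer--Cartan form}

We write an $\mathfrak{sp}(2n,\R)$-valued $1$-form and its curvature as
\[
\omega=\begin{pmatrix}-\beta^\T&\gamma\\ \alpha&\beta\end{pmatrix},\qquad
d\omega+\omega\wedge\omega=\begin{pmatrix}-\Theta^\T&\Xi\\ \tau&\Theta\end{pmatrix},
\]
with $\alpha,\gamma$ symmetric. Here $\tau$ is the left side of \eqref{torsion}, and $\Theta=d\beta+\beta\wedge\beta+\alpha\wedge\gamma$. The lower blocks of the Bianchi identity give
\begin{equation}\label{bianchi}
\tau=0\ \Rightarrow\ \Theta\wedge\alpha\text{ is a skew matrix},\qquad\quad
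\tau=\Theta=0\ \Rightarrow\ \alpha\wedge\Xi=0.
\end{equation}
A map to $Sp(2n,\R)$ with invertible upper left block factors as $F=\smat{I&0\\U&I}\smat{g^{-\T}&*\\0&g}$, and $F^{-1}dF$ has $\alpha=g^{-1}dU\,g^{-\T}$. Every flat $\omega$ is locally of this form. Hence $dU=g\alpha g^\T$ can be solved locally for $U$ and $g$ iff $\alpha$ is locally the lower left block of a flat $\omega$.

\section{Submanifolds of small codimension}\label{sec:small}

\subsection{Large subspaces}

Let $T\subset S_\C$ have dimension $m$ and codimension $c$. Define
\[
\delta(T)=\dim\{[q]\in\PP T^\perp:\operatorname{rank}q\leq2\},
\]
with $\dim\emptyset=-1$. Then $\delta(T)\leq c-1$, and $\delta(T)\leq c-2$ if some symbol has rank at least $3$. The annihilator of $T\xi\subset V$ is $\{\eta:\xi\cdot\eta\in T^\perp\}$, and the map $([\xi],[\eta])\mapsto[\xi\cdot\eta]$ has finite fibres. So each nonempty stratum $\Sigma_d=\{[\xi]\in\PP V:\operatorname{codim}T\xi=d\}$ with $d\geq1$ satisfies
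\begin{equation}\label{strata}
\dim\Sigma_d\leq\delta(T)-d+1.
\end{equation}

\begin{defn}
$T$ is \emph{large} if $\delta(T)\leq n-3$ and $T^\perp\cap(\xi\cdot V+\eta\cdot V)=0$ for general $\xi,\eta\in V$.
\end{defn}

The second condition forces $m\geq2n-1$.

\begin{lem}\label{large}
$T$ is large if $c\leq n-2$. It is also large if $n\geq4$, $c=n-1$ and some symbol has rank at least $3$.
\end{lem}

\begin{proof}
In both cases $\delta(T)\leq n-3$ and $c<2n-4$. For independent $\xi,\eta$, a quadratic form lies in $\xi\cdot V+\eta\cdot V$ iff it vanishes on $\{\xi,\eta\}^\perp$. The codimension two subspaces on which a given $q\neq0$ vanishes form a family of dimension $n-2$ if $q$ has rank $1$ or $2$, and of dimension $1$ if it has rank $3$ or $4$. In higher rank there are none. As $[q]$ ranges over $\PP T^\perp$ we obtain a set of dimension at most $\max(\delta(T)+n-2,\,c)$. This is less than the dimension $2n-4$ of the Grassmannian.
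\end{proof}

\begin{lem}\label{incidence}
Let $T$ be large. Then $\det|_T$ is irreducible. Moreover, the set
\[
\mathcal Z^\circ=\{([X],[\xi])\in\PP T\times\PP V:\ \ker X=\C\xi,\ T\xi=V\}
\]
projects onto dense subsets of $\mathcal D=\{\det=0\}\subset\PP T$ and of $\PP V$.
\end{lem}

\begin{proof}
The nonempty variety $\mathcal Z=\{X\xi=0\}\subset\PP T\times\PP V$ is defined by $n$ equations, so each component has dimension at least $m-2$. By \eqref{strata}, its part over $\Sigma_d$, $d\geq1$, has dimension at most $(n-2-d)+(m-n+d-1)=m-3$. Hence $\mathcal Z$ is the closure of its part over the open set $\Sigma_0$, which is a projective bundle. So $\mathcal Z$ is irreducible of dimension $m-2$ and dominates $\PP V$.

It maps onto $\mathcal D$, with fibres $\PP(\ker X)$. As $\dim\mathcal D\geq m-2$, we conclude that $\mathcal D$ is an irreducible hypersurface whose general point has corank one. Thus $\mathcal Z^\circ$ is dense in $\mathcal Z$. On $\mathcal Z^\circ$ the differential of $\det|_T$ at $X$ is a nonzero multiple of $Y\mapsto\xi^\T Y\xi$, which is nonzero since $T\xi=V$. So $\det|_T$ is also reduced.
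\end{proof}

\subsection{Recovering the coframe from its determinant}

We use the variety dual to $\mathcal D$, which is a projection of the Veronese variety, and intersect its tangent spaces as in Terracini's lemma.

\begin{prop}\label{preserver}
Let $T$ be large, and let $\phi:T\to S_\C$ be linear with $\det\phi(X)=\lambda\det X$, $\lambda\in\C^\times$. Then $\phi(X)=gXg^\T$ for some $g\in GL(n,\C)$.
\end{prop}

\begin{proof}
Rescale $\phi$ so that $\lambda=1$. Define symmetric bilinear maps $\nu,\tilde\nu:V\times V\to T^*$ by
\[
\nu(\xi,\eta)(Y)=\xi^\T Y\eta,\qquad\tilde\nu(\xi,\eta)(Y)=\xi^\T\phi(Y)\eta,
\]
and write $\nu(\xi),\tilde\nu(\xi)$ for the associated quadratic maps. By Lemma \ref{incidence}, for general $\xi$ the map $\nu$ is immersive at $\xi$, and there is $X\in T$ with $\adj X=\xi\xi^\T$. Since $\phi(X)$ is singular, $\adj\phi(X)=\tilde\xi\tilde\xi^\T$ for some $\tilde\xi$. Differentiating $\det\circ\,\phi=\det$ at $X$ gives $\tilde\nu(\tilde\xi)=\nu(\xi)$.

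Thus the $n$-dimensional variety $\overline{\nu(V)}$ lies in $\overline{\tilde\nu(V)}$. The latter is irreducible of dimension at most $n$, so the two coincide. Over a general point of this variety, both maps are local biholomorphisms onto it. Hence there is a biholomorphism $\sigma:O\to\tilde O$, between open subsets of $V$ on which $\nu$ and $\tilde\nu$ respectively are immersive, with $\tilde\nu\circ\sigma=\nu$. Differentiating,
\[
\nu(\xi,v)=\tilde\nu(\sigma(\xi),d\sigma_\xi v)\qquad(\xi\in O,\ v\in V).
\]
Fix a general $\xi\in O$ and put $e=d\sigma_\xi$. For general $\eta\in O$, restriction to $T$ is injective on $\xi\cdot V+\eta\cdot V$. Since $\xi\cdot V\cap\eta\cdot V=\C\,\xi\cdot\eta$, we obtain
\[
\tilde\nu(\sigma(\xi),\sigma(\eta))\in\nu(\xi,V)\cap\nu(\eta,V)=\C\,\nu(\xi,\eta)=\C\,\tilde\nu(\sigma(\xi),e\eta).
\]
The map $\tilde\nu(\sigma(\xi),\cdot)$ is injective, so $\sigma(\eta)$ is proportional to $e\eta$. Consequently
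\[
\eta^\T e^\T\phi(Y)e\,\eta=r(\eta)\,\eta^\T Y\eta\qquad(Y\in T),
\]
where $r$ is a nonzero rational function of degree zero. Its denominator, in lowest terms, divides every quadratic form in $T$. As $\dim T>n$, the denominator is constant, and so is $r$. Take $g=\sqrt r\,e^{-\T}$.
\end{proof}

\subsection{Equivalence}

\begin{thm}\label{largerigid}
An immersion whose tangent spaces are all large is rigid.
\end{thm}

\begin{proof}
Let $\tilde f$ be conformal to $f$. By Proposition \ref{preserver} and Lemmas \ref{incidence} and \ref{lift}, locally $d\tilde U=\pm g\,dU\,g^\T$. Put $\psi=g^{-1}dg$ and let $([X],[\xi])\in\mathcal Z^\circ$. Multiplying \eqref{cocycle} by $\xi^\T$ on the left and $\xi$ on the right gives $\xi^\T\psi(X)Y\xi=0$ for all $Y\in T$. Since $T\xi=V$, we have $\xi^\T\psi(X)=0$. By density \eqref{range} holds, and Proposition \ref{criterion} applies.
\end{proof}

With Lemma \ref{large}, this proves Theorems \ref{main}(a) and \ref{critical}(a).

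\begin{cor}
Let $M,\tilde M\subset S$ be connected submanifolds of codimension at most $n-2$. Every diffeomorphism $M\to\tilde M$ preserving $[\det dU]$ is induced by a contact transformation taking the system $\mathrm{Hess}(z)\in M$ to the system $\mathrm{Hess}(z)\in\tilde M$.
\end{cor}

\begin{proof}
It is the restriction of some $\Phi\in G$, with multiplier $\rho$. For $w=z-\frac12x^\T p$, the contact form on $J^1$ is $dw+\frac12(x^\T dp-p^\T dx)$. So $(x,p,w)\mapsto(\Phi(x,p),\rho w)$ is a contact transformation, and it acts on Hessians by \eqref{action}.
\end{proof}

\subsection{Integrability}

The next lemma plays the role of Cartan's lemma. In it, $\alpha$ denotes the inclusion $T\to S_\C$, regarded as a matrix of $1$-forms on $T$.

\begin{lem}\label{exact}
Let $j\geq1$ and $\delta(T)\leq n-j-2$. Let $\Theta$ be an $n\times n$ matrix of $j$-forms on $T$.
\begin{enumerate}
\item[(i)] If $\Theta\wedge\alpha$ is skew, then $\Theta=\alpha\wedge\gamma$ for a symmetric matrix $\gamma$ of $(j-1)$-forms.
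\item[(ii)] If $\alpha\wedge\Theta=0$, then $\Theta=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\xi,z$ be columns of $n$ indeterminates and put $a_k=(\alpha\xi)_k$. Consider the complex of free $\C[\xi]$-modules
\[
0\to K^0\to\dots\to K^{j+1},\qquad K^i=\C[\xi]\otimes\C[z]_{j+1-i}\otimes{\textstyle\bigwedge^i}T^*,
\]
with differential $\partial=\sum_ka_k\wedge\partial/\partial z_k$, which has degree one in $\xi$. At a point $\xi$ with $T\xi=V$ the $a_k$ are independent. There the complex is a homogeneous part of the polynomial de Rham complex in $z$, tensored with an exterior algebra, so it is exact at $K^0,\dots,K^j$. By \eqref{strata}, the remaining $\xi\in V$ form a set of codimension at least $j+1$.

By the acyclicity lemma \cite{PS}, a complex $0\to F_l\to\dots\to F_0$ of finite free modules over a polynomial ring is exact if its localizations at all primes of height less than $l$ are. Hence our complex is exact at $K^j$.

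In (i), $\xi^\T\Theta z\in K^j$ is a cocycle of degree one in $\xi$. It therefore equals $\partial(\frac12z^\T\gamma z)=\xi^\T(\alpha\wedge\gamma)z$, with $\gamma$ symmetric and independent of $\xi$. In (ii), the entries of $z^\T\Theta$ are cocycles of degree zero in $\xi$, so they vanish.
\end{proof}

The following argument parallels Thomas's derivation of the Codazzi equations from the Gauss equation \cite{Thomas}.

\begin{proof}[Proof of Theorem \ref{bonnet}]
For $c\leq n-2$, Proposition \ref{preserver} and Lemma \ref{lift} show that $\alpha$ is realizable iff locally $dU=g\alpha g^\T$; the sign is absorbed in $U$. Equivalently, $\alpha$ locally extends to a flat $\omega$. So \eqref{torsion} is necessary.

Under either hypothesis of the theorem $\delta(T_y)\leq n-4$, so Lemma \ref{exact} applies with $j=1,2$. By (i) with $j=1$, the solutions of the homogeneous equation associated with \eqref{torsion} are the forms $\alpha B$, $B\in S$. Thus \eqref{torsion} has constant rank, and if it is solvable at each point it has smooth local solutions $\beta$. By \eqref{bianchi} with $\gamma=0$, the matrix $(d\beta+\beta\wedge\beta)\wedge\alpha$ is skew. By (i) with $j=2$, there is a symmetric $\gamma$ making $\Theta=0$. It is unique by (ii) with $j=1$, hence real and smooth. Now $\alpha\wedge\Xi=0$ by \eqref{bianchi}, so $\Xi=0$ by (ii) with $j=2$, and $\omega$ is flat. The last assertion is Example \ref{nonreal}.
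\end{proof}

\begin{example}\label{nonreal}
Let $\varpi$ be the symplectic form on $\R^{2n}$, and let $E$ be an isotropic subspace with basis $e_1,e_2,e_3$. For $v\in E$ let $v^2\in\mathfrak{sp}(2n,\R)$ be the map $w\mapsto\varpi(v,w)v$. These maps kill $E$, and the product of any two is zero. For $y\in\R^2$ put
\[
\ell(y)=e_1+y^1e_2+y^2e_3,\qquad\vartheta=\Big(\int_0^{y^1}\ell(s,y^2)^2\,ds\Big)dy^2.
\]
Let $M$ be a small open set in $\{(y,L)\in\R^2\times LG:L\cap E=\R\ell(y)\}$. Its dimension is $2+\binom n2$, so $c=n-2$. Choose $F:M\to Sp(2n,\R)$ whose first $n$ columns span $L$, and put $\omega=F^{-1}dF+F^{-1}\vartheta F$.

The block $\alpha$ represents the map $s\mapsto(d+\vartheta)s \bmod L$ on sections of $L$. Taking $s=\ell$ shows that $dy^1=dy^2=0$ on $\ker\alpha$. Along the fibres of $y$, $\alpha$ represents the differential of the inclusion into $LG$. So $\alpha$ is an $S$-coframe. The curvature of $\omega$ is $F^{-1}\ell^2F\,dy^1\wedge dy^2$. As $\ell\in L$, we have $\tau=\Theta=0$ and $\Xi\neq0$.

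Suppose that $\alpha$ extends locally to a flat $\omega_0$. Since $\delta(T_y)\leq n-3$, Lemma \ref{exact} applies with $j=1$ and gives $\beta=\beta_0+\alpha B$ with $B$ smooth and symmetric. After the gauge transformation of $\omega_0$ by $\smat{I&B\\0&I}$ we have $\beta=\beta_0$. Then $\alpha\wedge(\gamma-\gamma_0)=0$, so $\omega=\omega_0$, a contradiction. Hence $\alpha$ is not realizable.
\end{example}

\section{Generic submanifolds}\label{sec:generic}

We first take $m=3$. Let $y=(y^1,y^2,y^3)$ be coordinates on $M$, and let $x=(x^1,x^2,x^3)$ be the components of a tangent vector.

\subsection{Jets of conformal pairs}

Call a form $p\in\C[x]_n$ \emph{smooth} if its gradient vanishes only at $x=0$; it is then irreducible. A general linear map $X:\C^3\to S_\C$ has smooth determinant by Bertini's theorem, since the singular locus of $\{\det=0\}\subset S_\C$ has codimension three in $S_\C$. We recall two classical facts.

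\begin{lem}\label{nets}
Let $X:\C^3\to S_\C$ be linear with $p=\det X$ smooth.
\begin{enumerate}
\item[(i)] The map $Y\mapsto\tr(Y\adj X)$ is an isomorphism $S_\C\to\C[x]_{n-1}$.
\item[(ii)] The linear maps $\tilde X$ with $\det\tilde X\in\C^\times p$ form finitely many orbits under $\tilde X\mapsto g\tilde Xg^\T$.
\end{enumerate}
\end{lem}

\begin{proof}
By smoothness, $\adj X$ vanishes only at $x=0$, so its entries generate an ideal of grade three. Under this hypothesis, J\'ozefiak's resolution \cite{Joz} shows that every symmetric polynomial matrix $Y$ with $\tr(Y\adj X)=0$ is of the form $bX+Xb^\T$, with $b$ a polynomial matrix. In degree zero this gives (i), since both spaces have dimension $N$. In degree one, applied to each $\tilde X$, it shows that the Zariski tangent spaces of the variety in (ii) are those of the orbits. So the orbits are open, and finite in number.
\end{proof}

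Put $k=3N$. For $S_\C$-valued functions $U,\tilde U$ of $y$, write
\[
X(y,x)=\sum_ax^a\partial_aU(y),\qquad\tilde X(y,x)=\sum_ax^a\partial_a\tilde U(y),\qquad p=\det X,
\]
where $\partial_a=\partial/\partial y^a$. Let $\mathcal R$ be the variety of triples $(U,\tilde U,\lambda)$ of complex polynomials in $y$ of degree at most $k+1$ such that $p(0,\cdot)$ is smooth, $\lambda(0)\neq0$, and
\begin{equation}\label{pair}
\det\tilde X=\lambda p+O(|y|^{k+1}).
\end{equation}
Let $\pi$ send a triple to the $k$-jet of $U$ at $0$, and let $\mathcal C\subset\C\PP^2$ be the curve $p(0,x)=0$. For $y$ near $0$, Lemma \ref{nets}(i) gives isomorphisms $S_\C\to\C[x]_{n-1}$,
\[
\kappa(Y)=\tr(Y\adj X),\qquad\tilde\kappa(Y)=\lambda^{-1}\tr(Y\adj\tilde X).
\]
Define $\Psi=\tilde\kappa^{-1}\kappa\in GL(S_\C)$ and
\[
h:S_\C\to\C[x]_n/\C p,\qquad h(Y)=\sum_ax^a\,\kappa\big(\Psi^{-1}(\partial_a\Psi)Y\big).
\]
Both depend on $y$. We call $\Psi$ \emph{standard} at $y$ if $\Psi(Y)=gYg^\T$ there for some $g\in GL(n,\C)$. We will show that for generic $U$, $h$ vanishes and $\Psi$ is standard.

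\subsection{The linearized equation}

The next proof counts prolonged equations against unknown derivatives. This is a classical elimination device; compare \cite[\S2.3.8]{Gromov}.

\begin{lem}\label{R1}
Let $\mathcal R_1\subset\mathcal R$ be the open set where $h\neq0$ at $y=0$. Then $\pi(\mathcal R_1)$ is not Zariski dense.
\end{lem}

\begin{proof}
By generic smoothness, it suffices to show that $d\pi$ is nowhere surjective on $\mathcal R_1$. Let $(P,\tilde P,\dot\lambda)$ be a tangent vector. Linearizing \eqref{pair} gives
\[
\sum_ax^a\big(\tilde\kappa(\partial_a\tilde P)-\kappa(\partial_aP)\big)=O(|y|^{k+1})
\]
in the vector bundle with fibres $\C[x]_n/\C p$. Define the holomorphic germ $W$ by $\tilde P=\Psi(P+W)$. The derivatives of $P$ cancel, leaving
\begin{equation}\label{lin}
\mathcal E:=\sum_ax^a\kappa(\partial_aW)+h(W)+h(P)=O(|y|^{k+1}).
\end{equation}
For a linear form $\zeta=\sum\zeta_ax^a$, consider at $y=0$ the linear map
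\[
\sigma(\zeta):S_\C\oplus S_\C\to\C[x]_n/\C p,\qquad(W,P)\mapsto\zeta\,\kappa(W)+h(P).
\]
As $p$ is irreducible, $\sigma(\zeta)$ is injective on the first summand when $\zeta\neq0$. Some $h(Y)$ is nonzero at some point of $\mathcal C$. If $\zeta\neq0$ vanishes at this point, then $\sigma(\zeta)$ has rank at least $N+1$. Trivializing the bundle, we can therefore choose components $\mathcal E_0,\dots,\mathcal E_N$ of $\mathcal E$ such that the corresponding rows $\sigma_0,\dots,\sigma_N$ of $\sigma$ are independent over $\C[\zeta]$.

Regard the $\partial^I\mathcal E_s(0)$, $|I|\leq k$, as linear forms in the $(k+1)$-jet of $W$ and the $k$-jet of $P$. They are linearly independent. Indeed, suppose $\sum c_{s,I}\partial^I\mathcal E_s(0)=0$, and let $r$ be the largest $|I|$ with a nonzero coefficient. The terms of order $r+1$ in $W$ and of order $r$ in $P$ give $\sum_s\sum_{|I|=r}c_{s,I}\zeta^I\sigma_s(\zeta)=0$, which is impossible.

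There are $(N+1)\binom{k+3}3$ of these forms, while the $(k+1)$-jet of $W$ has $N\binom{k+4}3$ components. The first number is larger, because $(N+1)(k+1)-N(k+4)=1$. So some nonzero combination of the forms involves only the $k$-jet of $P$. By \eqref{lin}, it annihilates the image of $d\pi$.
\end{proof}

\subsection{Excluding the other determinantal presentations}

\begin{lem}\label{R2}
Let $\mathcal R_2\subset\mathcal R$ be the set where, at $y=0$, $h=0$ but $\Psi$ is not standard. Then $\pi(\mathcal R_2)$ is not Zariski dense.
\end{lem}

\begin{proof}
Unless differentiated, all objects are evaluated at $y=0$. Let $\Psi^*$ be the adjoint of $\Psi$. For $[x]\in\mathcal C$ write $\adj X(x)=\xi\xi^\T$ and $\adj\tilde X(x)=\tilde\xi\tilde\xi^\T$, and put $E_x=\Psi^*(\tilde\xi\cdot V)$. This subspace has dimension $n$ and depends only on $x$ and the linear maps $X,\tilde X$. Replacing $\tilde X$ by $g\tilde Xg^\T$ replaces $\Psi(Y)$ by $g\Psi(Y)g^\T$ and $\tilde\xi$ by a multiple of $g^{-\T}\tilde\xi$. So $E_x$ is unchanged.

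\emph{Step 1: if $E_x=\xi\cdot V$ for all $[x]\in\mathcal C$, then $\Psi$ is standard.} Let $\mathcal K,\tilde{\mathcal K}$ be the kernel line bundles of $X,\tilde X$ on $\mathcal C$. Then $\Psi^*$ gives an isomorphism $\tilde{\mathcal K}\otimes V\to\mathcal K\otimes V$. Hence $\mathcal K$ and $\tilde{\mathcal K}$ have the same degree, and a nonzero matrix entry of this map is an isomorphism between them. Scale $\xi$ so that it corresponds to $\tilde\xi$. Since regular functions on $\mathcal C$ are constant,
\[
\Psi^*(\tilde\xi\cdot\eta)=\xi\cdot e\eta\qquad(\eta\in V)
\]
for a constant $e\in GL(V)$. By the definition of $\Psi$,
\begin{equation}\label{adj}
\Psi^*(\adj\tilde X)=\lambda\adj X.
\end{equation}
Taking $\eta=\tilde\xi$ therefore gives $\xi=s\,e\tilde\xi$, where $s$ is regular on $\mathcal C$ and so constant. The vectors $\tilde\xi$ span $V$ by Lemma \ref{nets}(i). Hence $\Psi^*(Y)=s\,eYe^\T$, and $\Psi$ is standard.

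\emph{Step 2: a condition on second derivatives.} Suppose $h=0$. Fix $[x]\in\mathcal C$, with $\adj X(x)=\xi\xi^\T$. By smoothness there is $x'$ with $\xi^\T X(x')\xi=1$. Put $Q=\sum x^ax^b\partial_a\partial_bU(0)$, and let a dot denote the derivative at $t=0$ along the curve
\[
t\mapsto\big(tx,\ x-t(\xi^\T Q\xi)x'\big)
\]
in $(y,x)$-space. Then $\dot X=Q-(\xi^\T Q\xi)X(x')$, so $\dot p=\xi^\T\dot X\xi=0$. Thus $X(x)\eta=-\dot X\xi$ has a solution $\eta$, unique modulo $\xi$. The linear map $Q\mapsto\eta\in V/\C\xi$ is onto: given $\eta$, choose a symmetric $Q$ with $Q\xi=-X(x)\eta$.

Differentiating $X\adj X=pI$ shows that $X(x)$ kills the symmetric matrix $(\adj X)^{\cdot}-2\,\xi\cdot\eta$, which is therefore a multiple of $\xi\xi^\T$. By \eqref{pair}, $\det\tilde X$ also has zero derivative, so in the same way $(\adj\tilde X)^{\cdot}\in\tilde\xi\cdot V$. Now differentiate \eqref{adj}, which holds for all $(y,x)$. The term $\dot\Psi^*(\adj\tilde X)$ vanishes, since its pairing with $Y$ is $\lambda\,h(Y)(x)$. As $\xi\xi^\T\in E_x$, we conclude that
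\begin{equation}\label{second}
\xi\cdot\eta\in E_x.
\end{equation}

\emph{Step 3.} Fix $X$, that is, the first derivatives of $U$. By Lemma \ref{nets}(ii) there are finitely many orbits of $\tilde X$. For each orbit with $\Psi$ not standard, Step 1 gives an $x$ with $E_x\neq\xi\cdot V$. Then \eqref{second} confines the second derivatives of $U$ to a proper subspace. Hence the constructible set $\pi(\mathcal R_2)$ has empty interior, and it is not Zariski dense.
\end{proof}

\subsection{Equivalence}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Let $m=3$. By Lemmas \ref{R1} and \ref{R2}, there is a nonzero polynomial $\mathcal P$ on $k$-jets which vanishes on $\pi(\mathcal R_1\cup\mathcal R_2)$ and wherever $p$ is not smooth. Suppose that $\mathcal P$ is nonzero on all jets of a smooth real $U$, and that $\det d\tilde U=\lambda\det dU$ with $\lambda$ nowhere zero. The Taylor polynomials of $(U,\tilde U,\lambda)$ at any point belong to $\mathcal R\setminus(\mathcal R_1\cup\mathcal R_2)$. So $h=0$ and $\Psi$ is standard at every point.

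Differentiating $\det\tilde X=\lambda p$ with respect to $x^a$ gives $\Psi(\partial_aU)=\partial_a\tilde U$. By Lemma \ref{lift}, locally $d\tilde U=\pm g\,dU\,g^\T$ and $\Psi(Y)=\pm gYg^\T$, with $g$ smooth and real. Put $\psi=g^{-1}dg$. If $p(x)=0$ and $\adj X(x)=\xi\xi^\T$, then
\[
0=h(Y)(x)=2\,\xi^\T\psi(x)Y\xi\qquad\text{for all }Y\in S_\C.
\]
Hence $\xi^\T\psi(x)=0$, which is \eqref{range}. By Proposition \ref{criterion}, $U$ and $\tilde U$ are congruent, by an element which is unique up to a scalar.

Now let $m>3$. We impose two Zariski open conditions on the jet of $U$ at $y_0$, translated so that $y_0=0$ and $U(y_0)=0$:
\begin{enumerate}
\item For $a=3,\dots,m$, $\mathcal P$ is nonzero on the restriction of $U$ to the $(y^1,y^2,y^a)$-slice.
\item On the $(y^1,y^2)$-slice, the linear system \eqref{stab}, taken modulo $O(|y|^3)$, forces $B=0$ and $A=D$ scalar.
\end{enumerate}
The second condition is satisfied by $y^1I+y^2\Lambda+(y^2)^2Q$, where $\Lambda$ is diagonal with distinct entries and $Q$ has no zero entry. Indeed, the coefficients of $y^1$, $y^2$, $(y^1)^2$ and $(y^2)^2$ show in turn that $D=A$, that $A$ is diagonal, that $B=0$, and that $A$ is scalar. So both conditions hold on a dense open set of real jets.

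Suppose that they hold near a point, and let $\tilde f$ be conformal to $f$. For each $y$ and $a$, the case $m=3$ gives a unique $\Phi_a(y)\in G/\R^\times$ carrying $f$ to $\tilde f$ on the germ at $y$ of the $(y^1,y^2,y^a)$-slice. It is locally constant along that slice. By the second condition it is independent of $a$. So it is locally constant in every coordinate direction, and $f,\tilde f$ are locally congruent. Uniqueness makes the congruence global.

For each $m\geq3$, the required set consists of the jets which satisfy our conditions in some chart and some coordinates.
\end{proof}

\section{Non-rigid submanifolds}\label{sec:flex}

To prove flexibility at a point, it suffices to find germs conformal to $f$ whose jets of some order fill a manifold of dimension greater than $\dim G$. In each case below these germs depend on an arbitrary function.

\subsection{Optimality of the bounds}

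\begin{proof}[Proof of Theorem \ref{main}(c)]
A curve with $\det dU\neq0$ is conformal to all of its reparametrizations. For $m\geq2$ and $c\geq n-1$, let $U'$ range over an $(m-1)$-dimensional space of symmetric matrices of size $n-1$ which contains the identity. Then $\diag(t,U')$ is conformal to $\diag(\varphi(t),U')$ whenever $\varphi'\neq0$.

On a surface where $\det dU$ has no repeated factor, $\det dU$ is locally a product of real linear forms and definite quadratic forms. Each linear factor is a multiple of some $du_i$. Each quadratic factor is a multiple of $dw_j\,d\bar w_j$ for an isothermal coordinate $w_j$. So $U$ is conformal to the block diagonal matrix with blocks
\[
(u_i),\qquad\begin{pmatrix}\operatorname{Re}w_j&\operatorname{Im}w_j\\ \operatorname{Im}w_j&-\operatorname{Re}w_j\end{pmatrix}.
\]
Here $u_i$ may be replaced by any function of $u_i$, and $w_j$ by any holomorphic function of $w_j$, with nonzero derivative.
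\end{proof}

\subsection{Codimension $n-1$ and ruled submanifolds}

\begin{proof}[Proof of Theorem \ref{critical}(b)]
Suppose that the symbols at a point have no common linear factor. By Bertini's theorem the vertex of a general symbol lies in their base locus. Both have codimension two, so the vertex is constant and all symbols are forms in the same two linear forms. As $\dim T^\perp=n-1\geq3$, this happens only if $n=4$ and $T^\perp$ consists of all such forms. This alternative and the existence of a common factor are closed and mutually exclusive conditions, so one of them holds on all of $M$. The common factor, or the vertex, is unique, real, and smooth in $y$.

Let $F$ be a local lift of $f$ to $Sp(2n,\R)$, with columns $s_1,\dots,s_n,s'_1,\dots,s'_n$. For $\omega=F^{-1}dF$ we have
\begin{equation}\label{frame}
ds_i=\sum_k(\alpha_{ik}s'_k-\beta_{ik}s_k),\qquad
d\alpha_{ij}=-\sum_k(\beta_{ik}\wedge\alpha_{kj}+\beta_{jk}\wedge\alpha_{ki}).
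\end{equation}
We will use the following observation. Let $Z$ be a nowhere zero vector field, and let $\hat\alpha$ be a square block of $\alpha$ such that
\begin{equation}\label{basic}
\hat\alpha(Z)=0,\qquad\iota_Zd\hat\alpha=a\hat\alpha+\hat\alpha b
\end{equation}
for some matrix functions $a,b$. Then the Lie derivative of $\det\hat\alpha$ along $Z$ is $(\tr a+\tr b)\det\hat\alpha$. So $[\det\hat\alpha]$ descends to the local leaf space of $Z$.

\emph{Case 1: there is a common factor.} Adapt $F$ so that $\alpha_{1j}=v_j\theta$ for all $j$, with $v$ and $\theta$ nowhere zero. The $\alpha_{jk}$, $2\leq j\leq k$, form a coframe on $\ker\theta$. At a given point we may arrange $v_3=v_4=0$. On $\ker\theta$ at that point, \eqref{frame} gives
\[
\sum_{k\geq2}\beta_{1k}\wedge\alpha_{k3}=\sum_{k\geq2}\beta_{1k}\wedge\alpha_{k4}=0.
\]
By Cartan's lemma, $\beta_{1k}=b_k\alpha_{34}$ for $k\geq2$. The first equation gives $b_k=0$ for $k\neq4$, and the second gives $b_4=0$. Thus $\beta_{1k}$ vanishes on $\ker\theta$ for $k\geq2$, and $[s_1]:M\to\R\PP^{2n-1}$ has rank one with kernel $\ker\theta$. Locally $[s_1]=\ell(t)$ for a regular curve $\ell$, where $dt$ is a nonzero multiple of $\theta$. Since $\dim M_\ell=1+\binom n2=m$, the immersion $(t,f):M\to M_\ell$ is a local diffeomorphism. So $f$ is ruled.

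Near each point of a dense open set, $v_1$ is either nowhere zero or identically zero. We can then adapt $F$ so that $v=e_1$ or $v=e_2$ respectively.

If $v=e_1$, then $\alpha=\diag(\theta,\hat\alpha)$. Define $Z$ by $\hat\alpha(Z)=0$ and $dt(Z)=1$. Then \eqref{basic} follows from \eqref{frame}. In coordinates with $Z=\partial_t$, the class $[\det\alpha]=[dt\,\det\hat\alpha]$ is invariant under every substitution $t\mapsto\varphi(t)$.

If $v=e_2$, then $[\det\alpha]=[dt^2\det\hat\alpha]$ with $\hat\alpha=(\alpha_{ij})_{i,j\geq3}$. Define $Z$ by $\alpha(Z)=e_2e_2^\T$, so that $dt(Z)=0$. For $j\geq3$, contracting $d\alpha_{1j}=0$ with $Z$ gives $\beta_{j2}(Z)=0$, and then \eqref{basic} follows from \eqref{frame}. So $[\det\alpha]$ is invariant under every diffeomorphism which preserves each integral curve of $Z$.

\emph{Case 2: $n=4$ and there is no common factor.} Adapt $F$ so that $\alpha_{11}=\alpha_{12}=\alpha_{22}=0$. Then $\det\alpha=(\det\hat\alpha)^2$ with $\hat\alpha=(\alpha_{ik})_{i\leq2<k}$. For $i\leq2<k$, the equation $d\alpha_{ii}=0$ and Cartan's lemma give $\beta_{ik}=\sum_{l\geq3}b^i_{kl}\alpha_{il}$ with $b^i$ symmetric. From $d\alpha_{12}=0$ we get $b^1=b^2$. Hence \eqref{basic} holds for $Z$ defined by $\alpha(Z)=e_4e_4^\T$. Again $[\det\alpha]$ descends to the leaf space of $Z$.

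In each case, composing $f$ with reparametrizations along $Z$ proves flexibility.
\end{proof}

\section{Conclusions}

For $n\geq3$ and a system of at most $n-2$ second order PDE, the conformal structures on the fibres determine all of the fibrewise contact invariants of \cite[\S2.3]{The}. The same holds for a generic system whose fibres have dimension at least three. We have left the following questions open.
\begin{enumerate}
\item The jet order $3N$ in Theorem \ref{main}(b) comes from a dimension count, and we do not claim that it is optimal. Find the least order and an explicit genericity condition.
\item Classify the non-rigid submanifolds of codimension at least $n$, and those of codimension two in $LG(3,6)$, which Theorem \ref{critical} does not cover.
\end{enumerate}

\end{document}
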